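# Sharp Bounds on the Tachyon at the Singularity of the Stringy Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the black hole tachyon that Dhar, Mandal and Wadia built from the fermions of the $c=1$ matrix model. We prove that its expectation value is finite and continuous across the singularity in every state of finite energy. We determine, up to numerical constants, the largest value it can take there at a given energy, and we find the width of the peak that replaces the classical divergence. All correlation functions of the suitably time-smeared field are also finite at the singularity. At the horizon, in contrast, there are finite-energy states in which the field is unbounded.

## 1. Introduction

Two-dimensional string theory has a black hole solution [1], and it has an exact description in terms of free fermions in an inverted oscillator potential. One can therefore hope to learn what a field does at a curvature singularity without expanding in the coupling. Dhar, Mandal and Wadia [2,3] made this question precise. They defined a "hyperbolic transform" of the fermion phase space density which obeys, semiclassically, the tachyon equation in the black hole background. The singularity lies at $uv=\mu/2$, where $\mu<0$ is the Fermi level. Related transforms appear in [4,5].

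Three exact or resummed calculations have given finite answers at the singularity. Ref. [2] treats the $\mu$-derivative of the ground state background. Das [5] treats a one-particle scattering wavefunction, using a related transform. Ref. [3] treats a rectangular "blip" on the Fermi surface.

The main claim of [3], reviewed in [6], is that finiteness is general. The argument is that the kernel of the transform is locally integrable and that a $W_\infty$ rotation of the ground state should have a regular phase space density. This leaves the integral over distant parts of phase space uncontrolled. It also does not say which states are admissible or how large the field can be, and we know of no later work that settles these points. The recent study [7] concerns different singularities, those of draining Fermi seas, in the Thomas–Fermi approximation.

In this paper we show that the field is controlled by the energy $\mathcal E$ of the state alone. Its largest value on the singularity grows as $\mathcal E^{1/2}$, then as $\mathcal E^{1/3}$, and finally as $\mathcal E^{1/4}(\ln\mathcal E)^{3/4}$. We prove matching upper and lower bounds in all three regimes, uniformly for $|\mu|\ge1$. No semiclassical expansion is used, and the state need not be a $W_\infty$ rotation of the ground state.

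We borrow three tools. The light-cone representation of the fermions is that of [8]. Diagonalizing boost-invariant Weyl operators by a Mellin transform is familiar from work on integrals of Wigner functions [9]. Controlling a perturbation of a Fermi sea by its relative energy, through inequality (2.3) below, follows Frank, Lewin, Lieb and Seiringer [10], who treat the density of a homogeneous gas.

## 2. The Tachyon in States of Finite Energy

We set $\hbar=1$ and $m=|\mu|\ge1$, so that $g_{\rm str}\sim1/m$. The letters $C,c$ denote positive numerical constants, independent of all parameters, which may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $\mathbf 1(\cdots)$ for a spectral projection.

Let $x=(p+q)/\sqrt2$ and $y=(p-q)/\sqrt2$. Then $y=-i\partial_x$, and

$$h=\tfrac12(p^2-q^2)=\tfrac12(xy+yx),\qquad D\equiv h-\mu,\qquad P\equiv\mathbf 1(D\le0).$$

The ground state fills the range of $P$, on both sides of the potential. We work in the Fock space of particles and holes, with equal numbers of each. The Hamiltonian $H\ge0$ is measured from the ground state, and $\mathcal E=\langle H\rangle$.

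We label the Kruskal point $(u,v)$ by

$$z=(a,b)=(\sqrt2\,u,\sqrt2\,v),\qquad X=ab=2uv .$$

The singularity is $X=\mu$ and the horizons are $X=0$. Let $\gamma$ be the one-body density matrix of a state, and let $\delta\mathcal U$ be the Wigner function of $Q=\gamma-P$. The field of [2,3], with its ground state value subtracted, is

$$\delta T(z)=\int \frac{dx\,dy\;\delta\mathcal U(x,y)}{|2(x-a)(y-b)|^{1/2}}={\rm Tr}\,(K_zQ). \tag{2.1}$$

Here $K_z$ is the Weyl quantization of

$$2\pi\,|2(x-a)(y-b)|^{-1/2}. \tag{2.2}$$

The two expressions in (2.1) agree when $Q$ has a Schwartz kernel. We shall see that $K_z$ is bounded, so the trace is the unique continuous extension of the integral to all trace class $Q$.

Call a state *elementary* if it is a finite superposition of states with finitely many particles and holes, each with a wavefunction of bounded energy. For such a state $Q$ has finite rank. Elementary states are dense among finite-energy states in the norm $\|(1+H)^{1/2}\Psi\|$. We prove our bounds for them first and then pass to the limit.

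The upper bounds use only the exclusion principle $0\le\gamma\le1$. It gives $\|Q\|\le1$, and $\gamma^2\le\gamma$ reads $Q^2\le Q-PQ-QP$. Since $|D|(1-2P)=D$,

$${\rm Tr}\,(|D|Q^2)\le{\rm Tr}\,(DQ)=\mathcal E . \tag{2.3}$$

**The results.** Let $M(z,\mathcal E)$ be the supremum of $|\delta T(z)|$ over states of mean energy at most $\mathcal E$. Define

$$F(\mathcal E)=\begin{cases}\mathcal E^{1/2}\,m^{-1/4}, & \mathcal E\le m^{1/2},\\[2pt] \mathcal E^{1/3}\,m^{-1/6}, & m^{1/2}\le\mathcal E\le m^2,\\[2pt] \mathcal E^{1/4}\,[1+\ln(\mathcal E/m^2)]^{3/4}, & \mathcal E\ge m^2,\end{cases} \tag{2.4}$$

and

$$w(X)=\ln^2(2+1/|X|)\,\max\{1,(m/|X|)^{1/4}\}.$$

Note that $w\asymp1$ for $|X|\ge m/2$. We shall prove the following.

(i) *Regularity.* In every state of finite energy, $\delta T$ is continuous on $uv\neq0$, in particular across the singularity, and

$$|\delta T(z)|\le C\,w(X)\,F(\mathcal E). \tag{2.5}$$

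(ii) *Height at the singularity.* If $X=\mu$, then for all $\mathcal E>0$

$$c\,F(\mathcal E)\le M(z,\mathcal E)\le C\,F(\mathcal E). \tag{2.6}$$

The lower bound is reached by $W_\infty$ rotations of the ground state.

(iii) *Shape of the peak.* Suppose $\Delta\equiv|X-\mu|\le m/2$. Put $\Omega=\Delta+\sqrt m$ and $L=\ln(2\Omega/\sqrt m)$. Then for $\mathcal E\le\Omega$

$$c\,\sqrt{\mathcal E/\Omega}\;\le\; M(z,\mathcal E)\;\le\; C\,L^{3/2}\sqrt{\mathcal E/\Omega}. \tag{2.7}$$

## 3. Spectral Properties of the Hyperbolic Transform

**The spectrum.** Using $\int dy\,e^{iyr}|y|^{-1/2}=\sqrt{2\pi/|r|}$, the kernel of (2.2) at $z=0$ is

$$K_0(x,x')=\sqrt{2\pi}\;|x^2-x'^2|^{-1/2}.$$

It annihilates odd functions. Write an even function as $|x|^{-1/2}f(\tau)$ with $\tau=\ln|x|$. Then $h$ acts on $f$ as $-i\partial_\tau$, and $K_0$ acts by convolution with the integrable function $2\sqrt{2\pi}\,|2\sinh\tau|^{-1/2}$. The Fourier transform of this function is

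$$k(\lambda)=2\sqrt{2\pi}\;{\rm Re}\,B\!\left(\tfrac14-\tfrac{i\lambda}2,\tfrac12\right)=2\cosh\tfrac{\pi\lambda}{2}\,\left|\Gamma\!\left(\tfrac14+\tfrac{i\lambda}2\right)\right|^2, \tag{3.1}$$

where the last step uses the reflection formula. Thus $k$ is strictly positive, and Stirling's formula gives $k(\lambda)\asymp(1+|\lambda|)^{-1/2}$.

Translating by $z$ in phase space, we find

$$K_z=k(h_z)\,\frac{1+\Pi_z}{2},\qquad 0\le K_z\le k(0)=2\,\Gamma(\tfrac14)^2 . \tag{3.2}$$

Here

$$h_z=h-bx-ay+X,\qquad (\Pi_z\psi)(x)=e^{2ib(x-a)}\psi(2a-x)$$

are the inverted oscillator centred at $z$ and the reflection through $z$. They commute with each other. The operator $K_z$ is strongly continuous in $z$, so in an elementary state $\delta T$ is continuous on the whole plane.

**Overlap of the two oscillators.** Boundedness of $K_z$ is not enough, because a state of small energy can contain arbitrarily many particles and holes. We need to count the one-particle states that have both $|D|$ and $|h_z|$ small. Let

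$$\chi_\Lambda=\mathbf 1(|D|\le\Lambda),\qquad A(R,\Lambda)={\rm Tr}\,[\chi_\Lambda\,\mathbf 1(|h_z|\le R)\,\chi_\Lambda].$$

We now show that, for $X\ne0$,

$$A(R,\Lambda)\le C\ln^2(2+1/|X|)\int_{|E-\mu|\le\Lambda}\!dE\int_{|\lambda|\le R}\!d\lambda\;|\Theta|^{-1/2}, \tag{3.3}$$

where

$$\Theta=(\lambda-E-X)^2-4EX=(E-\lambda-X)^2-4\lambda X .$$

Classically $\Theta$ is the square of the Poisson bracket $\{h,h_z\}$ at $h=E$, $h_z=\lambda$. So (3.3) bounds the exact count by the classical Jacobian, even for very narrow energy windows.

*Proof:* The normalized eigenfunctions of $h$ are $(2\pi)^{-1/2}|x|^{-1/2+iE}$, restricted to $x>0$ or to $x<0$. Those of $h_z$ are $(2\pi)^{-1/2}e^{ibx}|x-a|^{-1/2+i\lambda}$, restricted to $x>a$ or to $x<a$.

The number $A$ is the squared Hilbert–Schmidt norm of $\mathbf 1(|h_z|\le R)\chi_\Lambda$. Insert a cutoff $\mathbf 1(|x|\le n)$ between the two projections. The norm is lower semicontinuous under strong limits, so a bound uniform in $n$ suffices. With $x=a\xi$, each overlap of eigenfunctions becomes a phase times $I/2\pi$, where

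$$I=\int_J\frac{d\xi}{s(\xi)}\,e^{i\phi(\xi)},\qquad s=|\xi(\xi-1)|^{1/2},\qquad \phi=E\ln|\xi|-\lambda\ln|\xi-1|-X\xi .$$

Here $J$ is a bounded subinterval of $(-\infty,0)$, $(0,1)$ or $(1,\infty)$. It remains to prove

$$|I|\le C\ln(2+1/|X|)\,|\Theta|^{-1/4}. \tag{3.4}$$

We use van der Corput's method. We have $|\phi'|=|Y|/s^2$, where

$$Y(\xi)=-X\xi^2+(E-\lambda+X)\xi-E$$

has discriminant $\Theta$. Let $\nu$ be the measure $d\xi/s$, and fix $\beta>0$. The part of $J$ where $|Y|>\beta s$ splits into a bounded number of intervals on which $s/Y$ is monotone. Indeed, the division points are roots of nonzero polynomials of degree at most four. On each such interval, integration by parts bounds the integral by $4/\beta$. Hence

$$|I|\le\nu\{|Y|\le\beta s\}+C/\beta . \tag{3.5}$$

We need two properties of $\nu$. For $S>0$, real $\xi_0$ and $0<\eta\le1/8$,

$$\nu\{s\le S\}\le C\ln(1+S),\qquad \nu\{|\xi-\xi_0|\le\eta\,s(\xi)\}\le C\eta . \tag{3.6}$$

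The first follows on putting $2\xi-1=\pm\cosh\theta$ or $\cos\theta$, which gives $d\nu=d\theta$ and $2s=\sinh\theta$ or $\sin\theta$.

For the second, the points with $s\le4\eta$ contribute at most $C\eta$ by the first. At any other point of the set, $|2\xi-1|\le1+2s$ gives

$$|s^2-s_0^2|\le\eta s\,(1+2s+\eta s)\le\tfrac34s^2,\qquad s_0\equiv s(\xi_0).$$

So $s_0/2\le s\le2s_0$ there. These points lie in an interval of length $4\eta s_0$ and have $1/s\le2/s_0$, so they contribute at most $8\eta$.

Now let $\xi_1,\xi_2$ be the roots of $Y$, possibly complex, and let $d(\xi)=\min_i|\xi-{\rm Re}\,\xi_i|$. Since $|X||\xi_1-\xi_2|=|\Theta|^{1/2}$,

$$|Y|\ge\tfrac12|\Theta|^{1/2}d\qquad\text{and}\qquad |Y|\ge|X|\,d^2 .$$

If $|\Theta|\ge16^4$, take $\beta=|\Theta|^{1/4}$. Then $|Y|\le\beta s$ implies $d\le2|\Theta|^{-1/4}s$, and (3.5) and (3.6) give $|I|\le C|\Theta|^{-1/4}$.

If $|\Theta|<16^4$, take $\beta=1$. Then $|Y|\le s$ implies either $s\le64/|X|$ or $d\le s/8$, and so $|I|\le C\ln(2+1/|X|)$. This proves (3.4), and with it (3.3). ∎

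**A simpler form of the bound.** For $R\ge1$ define

$$\tau_R=\ln\big(1+\sqrt{R/m}\big),\qquad \Lambda_R=R+\sqrt{mR},\qquad N_R=\Lambda_R\tau_R . \tag{3.7}$$

In Sec. 5 these will be the duration, the energy and, up to a constant, the number of a train of wave packets with $|h_z|\lesssim R$. From $R/\Lambda_R=1-e^{-\tau_R}\le\tau_R\le\sqrt{R/m}$ we get $R\le N_R\le2R^{3/2}$. We claim that for all $\Lambda>0$

$$A(R,\Lambda)\le C\,w(X)\,N_R\,\ln(1+\Lambda/\Lambda_R). \tag{3.8}$$

*Proof:* For any interval $J$ and real $\rho\ne0$,

$$\int_J|r^2-\rho|^{-1/2}dr\le C\ln\big(1+|J|^{1/2}|\rho|^{-1/4}\big).$$

To see this, scale to $\rho=\pm1$ and use $|r^2\mp1|\ge\frac12t(1+t)$ with $t=\big||r|-1\big|$.

Apply this to one of the two integrals in (3.3), and apply Jensen's inequality to the other. The mean of $|E|^{-1/4}$ over $|E-\mu|\le\Lambda$ is at most $Cm^{-1/4}$. The mean of $|\lambda|^{-1/4}$ over $|\lambda|\le R$ is at most $CR^{-1/4}$. We also use $\ln(1+\sigma t)\le\sigma\ln(1+t)$ for $\sigma\ge1$.

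Integrating first over $\lambda$ gives $A\le Cw\Lambda\tau_R$, which is (3.8) for $\Lambda\le\Lambda_R$. Integrating first over $E$, and using $\Lambda_R=\sqrt{mR}\,e^{\tau_R}$, gives for $\Lambda\ge\Lambda_R$

$$A\le CwR\,\ln\!\big[1+(e^{\tau_R}\Lambda/\Lambda_R)^{1/2}\big]\le CwR\,(1+\tau_R)\ln(1+\Lambda/\Lambda_R).$$

Since $R(1+\tau_R)\le2N_R$, this completes the proof. ∎

## 4. Finite Energy Keeps the Tachyon Finite at the Singularity

In this section we prove (i) and the upper bounds in (ii) and (iii).

Split the spectrum of $h_z$ into $|h_z|\le1$ and the shells $R/2<|h_z|\le R$ with $R=2,4,8,\dots$. By (3.2) there is a norm convergent decomposition

$$K_z=C\sum_{R=1,2,4,\dots}R^{-1/2}B_R,\qquad 0\le B_R\le\mathbf 1(|h_z|\le R). \tag{4.1}$$

For every elementary state and every $\Lambda_0\ge0$,

$$|{\rm Tr}\,B_RQ|\le A(R,\Lambda_0)+\Big[2\mathcal E\int_{\Lambda_0}^\infty\frac{d\Lambda}{\Lambda^2}\,\min\{A(R,\Lambda),A(R,\Lambda)^2\}\Big]^{1/2}. \tag{4.2}$$

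*Proof:* In the energy representation, $B_R$ and $Q$ have $2\times2$ matrix kernels. Put $\omega=\max(|E-\mu|,|E'-\mu|)$. The region $\omega\le\Lambda_0$ contributes ${\rm Tr}(\chi_{\Lambda_0}B_R\chi_{\Lambda_0}Q)$. This is at most $A(R,\Lambda_0)$ in modulus, because $\|Q\|\le1$.

On the rest we use the Schwarz inequality with weight $\omega$. By (2.3),

$$\iint\omega\,|Q(E,E')|^2\le2\mathcal E .$$

Also, with $\|\cdot\|_2$ the Hilbert–Schmidt norm,

$$\iint_{\omega>\Lambda_0}\frac{|B_R(E,E')|^2}{\omega}\le\int_{\Lambda_0}^\infty\frac{d\Lambda}{\Lambda^2}\,\|\chi_\Lambda B_R\chi_\Lambda\|_2^2 .$$

The eigenvalues of $\chi_\Lambda B_R\chi_\Lambda$ lie in $[0,1]$ and sum to at most $A$. Their squares therefore sum to at most $\min(A,A^2)$. ∎

Define the energy and the field strength belonging to a shell by

$$\mathcal E_R=N_R\Lambda_R,\qquad T_R=N_R/\sqrt R,$$

and put $r=\mathcal E/\mathcal E_R$. Insert (3.8) into (4.2). The choices $\Lambda_0=0$, $\Lambda_0=\sqrt r\,\Lambda_R$ and $\Lambda_0=r\Lambda_R$ give, in that order,

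$$R^{-1/2}|{\rm Tr}\,B_RQ|\le Cw\,T_R\times\begin{cases}\sqrt{r\ln(2N_R)}, & r>0,\\ \sqrt{r\ln(2/r)}, & r\le1,\\ \ln(2r), & r\ge1.\end{cases} \tag{4.3}$$

Note that $T_R\sqrt r=(\mathcal E\tau_R/R)^{1/2}$.

**Low energy.** The first line of (4.3), with $\tau_R\le\sqrt{R/m}$, gives

$$R^{-1/2}|{\rm Tr}\,B_RQ|\le Cw\,\mathcal E^{1/2}(mR)^{-1/4}\sqrt{\ln2R}. \tag{4.4}$$

The sum over shells converges. Thus $|\delta T|\le Cw\,\mathcal E^{1/2}m^{-1/4}$ for all $\mathcal E$. This proves (2.5) for $\mathcal E\le\mathcal E_1$, since $\mathcal E_1\asymp\sqrt m$.

**High energy.** For $\mathcal E\ge\mathcal E_1$, choose the real number $R_0\ge1$ with $\mathcal E_{R_0}=\mathcal E$. From (3.7), $\mathcal E_R$ and $T_R/\sqrt R$ increase with $R$, while $\mathcal E_R/R^{5/2}$ and $\tau_R/\sqrt R$ decrease. Use the third line of (4.3) for $R\le R_0$ and the second for $R>R_0$. Then

$$|\delta T|\le Cw\,T_{R_0}\Big[\sum_{R\le R_0}\Big(\frac R{R_0}\Big)^{1/2}\ln\frac{2R_0}R+\sum_{R>R_0}\Big(\frac{R_0}R\Big)^{1/4}\ln^{1/2}\frac{2R}{R_0}\Big]\le Cw\,T_{R_0}.$$

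It remains to eliminate $R_0$. For $1\le R\le m$ we have $\mathcal E_R\asymp m^{1/2}R^{3/2}$ and $T_R\asymp R^{1/2}$. For $R\ge m$ we have $\mathcal E_R\asymp R^2\tau_R$ and $T_R\asymp R^{1/2}\tau_R$, with $\tau_R\asymp\ln(2+\mathcal E_R/m^2)$. In both ranges

$$T_R\asymp F(\mathcal E_R). \tag{4.5}$$

This proves (2.5) for elementary states.

**General states.** Since $F(\mathcal E)\le C(1+\mathcal E)$, the Hermitian form $\delta\widehat T(z)$ whose expectation value is (2.1) satisfies

$$\big\|(1+H)^{-1/2}\,\delta\widehat T(z)\,(1+H)^{-1/2}\big\|\le Cw(X). \tag{4.6}$$

It therefore has a unique continuous extension to all finite-energy states. Approximate such a state by elementary ones in the norm $\|(1+H)^{1/2}\Psi\|$. The energies converge, and by (4.6) the fields converge uniformly on compact subsets of $X\neq0$. The limit is thus continuous and obeys (2.5). This proves (i) and the upper bound in (ii).

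**Away from the singularity.** We now prove the upper bound in (iii). For $\Delta\le10\sqrt m$ it follows from (4.4). Otherwise put $R_1=\Delta^2/(100m)$, so that $1<R_1<m$.

If $|E-\mu|\le\Delta/2$ and $|\lambda|\le R_1$, then $|E-X|\ge\Delta/2$ and $|E+X|\le3m$. Hence

$$\Theta=(E-X)^2-2\lambda(E+X)+\lambda^2\ge\Delta^2/8 .$$

Consider a shell with $R\le R_1$. For $\Lambda\le\Delta/2$, (3.3) gives $A\le CR\Lambda/\Delta$. For larger $\Lambda$, (3.8) gives $A\le CR\ln(1+\Lambda/\sqrt m)$. The integral in (4.2), with $\Lambda_0=0$, is then at most $CRL/\Delta$.

Each such shell thus contributes at most $C(\mathcal EL/\Delta)^{1/2}$ to $|\delta T|$, and there are at most $CL$ of them. By (4.4), the shells with $R>R_1$ together contribute at most $C(\mathcal EL/\Delta)^{1/2}$. Since $\Delta\asymp\Omega$ here, the upper bound in (2.7) follows.

## 5. States That Saturate the Bounds

Let $X<0$. By parity we may take $a>0$. For wavefunctions supported in $x>0$, write $x=ae^\tau$ and $\psi=x^{-1/2}f(\tau)$. Then $h=-i\partial_\tau$, $bx=Xe^\tau$ and $ay=e^{-\tau}(h+i/2)$, so that

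$$h_z=(1-e^{-\tau})(h-X)+4|X|\sinh^2(\tau/2)-\tfrac i2e^{-\tau}. \tag{5.1}$$

Our building block is the normalized packet

$$f(\tau)=\sqrt{2/d}\;e^{i(X+\Lambda)\tau}\sin\frac{\pi(\tau-\tau_0)}d \tag{5.2}$$

on an interval $[\tau_0,\tau_0+d]\subset[0,l]$, with $f=0$ elsewhere and $\Lambda d\ge8\pi$. It satisfies $\|(h-X-\Lambda)f\|=\pi/d$. By (5.1),

$$\|h_zf\|\le\tfrac54\Lambda(1-e^{-l})+4|X|\sinh^2(l/2)+\tfrac12 . \tag{5.3}$$

Suppose the right side of (5.3) is at most $3R$, with $R\ge1$. Let $G=\mathbf 1(|h_z|\le6R)\,(1+\Pi_z)/2$. Then

$$\|Gf\|\ge\tfrac12,\qquad K_z\ge cR^{-1/2}G . \tag{5.4}$$

The second inequality follows from (3.2). For the first, note that $f$ is supported in $x\ge a$ and $\Pi_zf$ in $x\le a$. So $\frac12(1+\Pi_z)f$ has squared norm $1/2$. By Chebyshev's inequality, at most $1/4$ of squared norm lies in $|h_z|>6R$.

The projections $\chi^\pm=\mathbf 1(|D\mp\Lambda|<\Lambda/2)$ will turn these packets into exact particle and hole states.

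**Many fermions.** Take $X=\mu$ and $R\ge8\pi$, and set

$$\Lambda=\Lambda_R,\qquad l=\tau_R,\qquad d=8\pi/\Lambda .$$

Then $\Lambda(1-e^{-l})=R$ and $4m\sinh^2(l/2)\le R$, so (5.4) applies. The interval $[0,l]$ holds $n=\lfloor N_R/8\pi\rfloor\ge N_R/16\pi$ packets $f_j$ with non-overlapping supports. Each has $\|f_j-\chi^+f_j\|\le1/4$, and hence $\|G\chi^+f_j\|\ge1/4$.

Fill the span $V$ of the vectors $\chi^+f_j$ with particles. The operator $\sum_j|\chi^+f_j\rangle\langle\chi^+f_j|$ is at most $1$ and has range $V$. It is therefore at most the projection on $V$. The particles thus contribute at least $cR^{-1/2}n/16\ge cT_R$ to $\delta T(z)$.

To conserve fermion number, make $\dim V$ holes in the range of $\chi^-$. By (3.8) and (4.1), $\chi^-K_z\chi^-$ is trace class on this infinite-dimensional space. The holes can therefore be chosen to contribute as little as we like.

The total energy is at most $3\Lambda n\le\mathcal E_R$. By (4.5), this proves the lower bound in (ii) for $\mathcal E\ge\mathcal E_{8\pi}$.

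**One particle–hole pair.** At low energy we use interference with the ground state instead. The key identity is

$$\Pi_z(h-X)\Pi_z=2h_z-(h-X). \tag{5.5}$$

It holds because $h-X-h_z=b(x-a)+a(y-b)$ is odd under $\Pi_z$. Thus, when $z$ is near the Fermi surface, reflection through $z$ exchanges particles and holes. At the same time $K_z\Pi_z=K_z$.

Let $\Delta\le m/2$, $\Omega'\ge\Omega$ and $R\ge8\pi$. Take a single packet with

$$\Lambda=R^2\Omega',\qquad d=l=1/(R\Omega').$$

Since $|X|\le\frac32\Omega'^2$, the right side of (5.3) is at most $3R$. Using (5.5), we find

$$\|(D-\Lambda)f\|,\ \ \|(D+\Lambda)\Pi_zf\|\ \le\ \Delta+6R+\pi/d\ \le\ 10\Lambda/R .$$

So $f_+=\chi^+f$ and $f_-=\chi^-\Pi_zf$ differ from $f$ and $\Pi_zf$ by at most $20/R$ in norm. Now $\langle\Pi_zf|K_z|f\rangle=\langle f|K_z|f\rangle$, and so (5.4) gives

$${\rm Re}\,\langle f_-|K_z|f_+\rangle\ge cR^{-1/2}-40\,k(0)/R . \tag{5.6}$$

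Fix $R$ to be a numerical constant large enough that the right side is positive. Normalizing $f_\pm$ can only increase the left side.

Now rotate the occupied orbital $f_-$ into $\cos\alpha\,f_-+\sin\alpha\,f_+$. The resulting state has energy at most $3\Lambda\sin^2\alpha$, and

$$\delta T(z)=\sin2\alpha\;{\rm Re}\,\langle f_-|K_z|f_+\rangle+\sin^2\!\alpha\,\big[\langle f_+|K_z|f_+\rangle-\langle f_-|K_z|f_-\rangle\big]. \tag{5.7}$$

For one of the two signs of $\alpha$ we have $|\delta T|\ge c|\sin2\alpha|$. Choosing $\Omega'=\Omega$ and $\sin^2\alpha=\mathcal E/3\Lambda$ gives the lower bound in (iii).

At $\Delta=0$ this is also the lower bound in (ii) for $\mathcal E\le\sqrt m$. The remaining range $\sqrt m\le\mathcal E\le\mathcal E_{8\pi}\le C\sqrt m$ follows because $M$ increases with $\mathcal E$.

Both families of states come from the ground state by a unitary rotation of finitely many orbitals, that is, by a $W_\infty$ rotation. This completes the proof of (ii) and (iii).

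## 6. Some Further Features of the Field $\delta\widehat T(u,v)$

Time evolution acts as a boost of the Kruskal plane [3]:

$$e^{iHt}\,\delta\widehat T(u,v)\,e^{-iHt}=\delta\widehat T(e^{-t}u,e^tv). \tag{6.1}$$

• **All time-smeared correlation functions are finite at the singularity.**

Let $\varphi$ be a Schwartz function whose Fourier transform is supported in $[-\omega_0,\omega_0]$. Put

$$\delta\widehat T_\varphi(z)=\int dt\,\varphi(t)\,\delta\widehat T(e^{-t}u,e^tv).$$

The smearing is at fixed $uv$, so for $X=\mu$ this field lies entirely on the singularity.

We use the standard passage from energy bounds to correlation functions (compare [11]). By (6.1), $\delta\widehat T_\varphi$ changes the energy by at most $\omega_0$. In a product of $n$ such fields acting on the ground state, every intermediate vector thus has $H\le n\omega_0$. Applying (4.6) to each factor gives

$$\big|\langle0|\delta\widehat T_{\varphi_1}(z_1)\cdots\delta\widehat T_{\varphi_n}(z_n)|0\rangle\big|\le C^n(1+n\omega_0)^n\prod_{j=1}^n w(X_j)\,\|\varphi_j\|_1 . \tag{6.2}$$

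Any number of the points may lie on the singularity, and they may coincide.

• **The energy condition cannot be replaced by closeness to the ground state.**

Repeat the one-pair construction with $\Omega'=4^j\Omega$ for $j=1,\dots,n$. The energy windows are disjoint, so the pairs are orthogonal and their contributions (5.7) add.

Rotate each pair by the same angle, with $|\alpha|=n^{-3/4}$. The overlap with the ground state is $\cos^n\alpha$, which tends to $1$. Yet for one sign of $\alpha$ we have $|\delta T(z)|\ge cn^{1/4}$. Thus $W_\infty$ rotations arbitrarily close to the ground state give arbitrarily large fields at the singularity.

The same pairs show that $\|(1-P)K_zP\|_2^2$, the ground state variance of the unsmeared field, is infinite. Some smearing is therefore needed in (6.2). This holds throughout $\Delta\le m/2$, so it is an ordinary short-distance effect and is not tied to the singularity.

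• **Statement (i) does not extend to the horizon.**

Let $z_*$ be any point with $uv=0$, and let $\mathcal E>0$. There is a state in the spectral subspace $H\le\mathcal E$ whose field is unbounded in every neighbourhood of $z_*$.

*Proof:* Take $n$ particles in parity-even orbitals and $n$ holes in parity-odd orbitals, all with $|D|\le\mathcal E/2n$. By (3.2) the holes do not contribute at the origin, and

$$\delta T(0)\ge cn\,(1+m+\mathcal E)^{-1/2}.$$

The boost orbit of $z_*$ has the origin as a limit point, and $\delta T$ is continuous in this elementary state. By (6.1), some time translate of the state has at least half this field at a point $z_n$ off the horizons with $|z_n-z_*|<1/n$.

The forms $\delta\widehat T(z_n)$, restricted to $H\le\mathcal E$, are therefore bounded operators whose norms tend to infinity. By polarization and the uniform boundedness principle, their expectation values are unbounded in some fixed state. ∎

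Unbounded numbers of pairs are essential here. In a state with exactly $n$ pairs, $Q$ is the difference of two positive operators of trace $n$. Then (3.2) gives $|\delta T|\le2\Gamma(\frac14)^2\,n$ everywhere, including the horizons. This agrees with the regularity of the blip found in [3].

## 7. Concluding Remarks

Statements (ii) and (iii) describe what replaces the classical divergence. At fixed energy and weak coupling, the largest possible field grows like $|2uv-\mu|^{-1/2}$, up to logarithms, as the singularity is approached. The growth stops in a layer

$$|2uv/\mu-1|\sim g_{\rm str}^{1/2},$$

where the field reaches $\mathcal E^{1/2}g_{\rm str}^{1/4}$. At a fixed relative distance $0<\Delta/m\le\frac12$ it is only $\mathcal E^{1/2}g_{\rm str}^{1/2}$, again up to logarithms. The singularity thus survives as a finite enhancement by a fractional power of the coupling.

Some questions remain open. We have not found the best constants in (2.6), and the two sides of (2.7) differ by a logarithmic factor outside the layer. We do not claim that the factor $w(X)$ is optimal near the horizon. We have proved continuity of the field, and nothing about its derivatives.

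Finally, our results concern the field defined in [2,3], in the singlet fermion theory. They do not depend on whether that theory contains a true string black hole, and they do not settle that question. Arguments against black hole formation in this sector are given in [12].
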